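# Vanishing of the free energy-staggering gap above the critical temperature of the unitary Fermi gas in the continuum limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Odd-even staggering above the superfluid critical temperature $T_c$ is widely used as a signature of a pseudogap in the unitary Fermi gas (UFG). Continuum-extrapolated Monte Carlo results for up to 114 particles give $T_c=0.16(1)\,T_F$ and a staggering onset at $T^*\approx0.2\,T_F$. Whether this window survives the thermodynamic limit was left open. We prove that it closes for the free energy-staggering gap: whenever the condensate fraction vanishes in the thermodynamic limit, so does this gap. The result is uniform in the lattice spacing, so the continuum limit can be taken first. It holds at every scattering length and positive temperature, for typical particle numbers at a given chemical potential. The estimate $T^*\approx0.2\,T_F$ is thereby replaced by $T^*\le T_c$. The proof combines positivity of the auxiliary-field weight with reflection positivity in imaginary time, and uses no small parameter.

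## I. Introduction

Two species of fermions with a zero-range attraction and infinite scattering length form the unitary Fermi gas (UFG), which is superfluid below a critical temperature $T_c$. How far pairing persists above $T_c$ has long been disputed, and the answer depends on the observable [1]. Spectroscopy finds depleted spectral weight in the normal phase [2], as does pairing-fluctuation theory [3]. The main thermodynamic probes are the spin susceptibility and the odd-even staggering of the energy and free energy.

Jensen, Gilbreth and Alhassid [4] calculated these probes with lattice auxiliary-field quantum Monte Carlo (AFMC) and extrapolated to the continuum for up to $N=114$ particles. They found $T_c=0.16(1)\,T_F$ and staggering gaps that set in below $T^*\approx0.2\,T_F$, where $T_F$ is the Fermi temperature. The onset decreased with $N$, and they asked whether it is robust in the thermodynamic limit.

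In this work we answer this question analytically for the free energy-staggering gap $\Delta_F$. We prove that $\Delta_F$ cannot survive the thermodynamic limit without a pair condensate. All estimates are independent of the lattice spacing, so the result applies to the zero-range gas with the limits taken in the order used in Ref. [4].

In Sec. II we define the model and review earlier work. In Sec. III we set up the auxiliary-field representation and its large-volume limit. The theorem is stated and proved in Sec. IV, and Sec. V contains our conclusions. Two estimates are derived in the appendices.

## II. The UFG and its staggering gap

### A. Lattice model

We set $\hbar=2m=k_B=1$ and fix a unit of length. A periodic box of volume $V=L^3$ carries $M=N_L^3$ sites, with $N_L$ odd and spacing $\delta x$. The Hamiltonian is that of Ref. [4],

$$H=\sum_{\mathbf k,i}k^2a^\dagger_{\mathbf ki}a_{\mathbf ki}+g\sum_{\mathbf x}n_{\mathbf x\uparrow}n_{\mathbf x\downarrow},\qquad g=\frac{V_0}{\delta x^3},\qquad \frac1{V_0}=\frac1{8\pi a}-\int_B\frac{d^3k}{(2\pi)^3\,2k^2}.\tag{1}$$

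Here $i=\uparrow,\downarrow$, $B$ is the Brillouin zone and $a$ is the scattering length. For small $\delta x$ we have $g<0$. The UFG corresponds to $1/a=0$.

### B. Staggering gap and condensate fraction

Let $Z(j,j')=e^{-\beta F(j,j')}$ be the partition function at temperature $T=1/\beta$ for $j$ spin-up and $j'$ spin-down particles. For $N=2j$,

$$\Delta_F=F(j+1,j)-\tfrac12\left[F(j+1,j+1)+F(j,j)\right].\tag{2}$$

The condensate fraction $n\le1$ is the largest eigenvalue of the opposite-spin two-body density matrix divided by $N/2$.

We write $\mathcal H=H-\mu N$ and $D=N_\uparrow-N_\downarrow$. With $\Pi_D$ the projector on a given imbalance, let $\Xi_D=\mathrm{Tr}\,\Pi_De^{-\beta\mathcal H}$ and $\Xi=\Xi_0$. Brackets $\langle\cdot\rangle$ denote the spin-balanced ensemble, in which $N=2j$ has probability $e^{\beta\mu N}Z(j,j)/\Xi$.

Throughout, $T>0$ and $1/a$ are fixed and $\mu$ stays in a bounded interval. Constants $C$ may depend on these data, but never on $L$ or $\delta x$.

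### C. Earlier studies

*Mean-field theory.*—In small superconductors the odd-even free energy difference is destroyed by the entropy of an unpaired quasiparticle [5,6]. This makes our conclusion plausible, but the argument assumes independent quasiparticles, which is not controlled in the normal phase of the UFG.

*Lattice AFMC.*—Staggering above $T_c$ was used to locate the pseudogap in Refs. [4,7]. In two dimensions, Ref. [8] found that $\Delta_F$ above $T_c$ keeps decreasing with $N$ over the simulated range.

*Rigorous results.*—Lower bounds on the compressibility, a related regularity property in particle number, are known for classical gases [9] and quantum lattice gases [10]. For zero-range fermions, Goto [11] recently proved stability and the thermodynamic limit of the ground-state energy, using Lieb's spin-reflection positivity [12]. These results do not determine $\Delta_F$, which is a difference of order one between extensive free energies.

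The obstacle in the continuum is that the bandwidth and $|g|$ diverge as $\delta x^{-2}$, and the Lieb-Robinson velocity diverges with them. We therefore work in imaginary time. We borrow three ideas: reflection positivity in time [13], domination of correlators by the pair correlator [14], and the exclusion of reflection-odd order by a positive measure [15].

## III. Auxiliary-field representation

### A. Projection on the spin imbalance

We use a continuous-time decoupling similar to that of Ref. [16]. For one spin species, let $\hat U_\sigma(t,s)$ be propagation with energies $k^2-\mu$, interrupted by factors $1\pm n_{\mathbf x}/2$. On each site these factors occur at Poisson times of rate $4|g|$, with independent fair signs. Comparing generators gives

$$e^{-(t-s)\mathcal H}=\mathrm E\,[\hat U_\sigma(t,s)\otimes\hat U_\sigma(t,s)].$$

The field $\sigma$ is continued with period $\beta$. The propagators are real in the position basis.

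Let $e_j$ be the $j$-particle trace of $\hat U_\sigma(\beta,0)$. For $|r|=1$ define $d=\sum_jr^je_j$, so that $\mathrm{Tr}\,r^De^{-\beta\mathcal H}=\mathrm E|d|^2$. We denote by $\mathbb E$ the average over $\sigma$ and over $r$ on the unit circle, with the probability weight $|d|^2/\Xi$. Then

$$\Xi_D/\Xi=\mathbb E\,r^{-D}\le1.\tag{3}$$

Since $\mathrm E\,e_je_{j'}=e^{\beta\mu(j+j')}Z(j,j')$, the cosine of the angle between $e_j$ and $e_{j+1}$ is $e^{-\beta\Delta_F}$. Hence $\Delta_F\ge0$ and

$$1-e^{-2\beta\Delta_F}\le\frac{\mathrm E(e_{j+1}-e_j)^2}{\mathrm E\,e_j^2}.$$

Averaging over $j$ gives

$$\langle1-e^{-2\beta\Delta_F}\rangle\le2\,(1-\mathbb E\,r).\tag{4}$$

It therefore suffices to show that $r$ concentrates at $1$.

### B. Lines

Let $S$ be the set of momenta with $|\mathbf k|\le1$. Its size $K$ is of order $V$. For $s\le t\le s+\beta$ we define the *line*

$$\ell_+(s,t)=\frac1{Kd}\sum_{\mathbf k\in S}\mathrm{Tr}\left[r^N\hat U_\sigma(s+\beta,t)\,a_{\mathbf k}\,\hat U_\sigma(t,s)\,a^\dagger_{\mathbf k}\right].\tag{5}$$

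The line $\ell_-$ has $a$ and $a^\dagger$ interchanged, and $\ell=\ell_++\ell_-$ satisfies $\ell(s,s)=1$. These are spin-up propagators averaged over $S$. The spin-down lines are their complex conjugates. Cyclicity of the trace gives

$$\ell_-(t,s+\beta)=r\,\ell_+(s,t),\qquad\ell_+(t,s+\beta)=\bar r\,\ell_-(s,t).\tag{6}$$

Take several lines $\ell_\pm$ with endpoints in $[-\beta/2,\beta/2]$, and place $r^N$ at time $\pm\beta/2$. Let $W$ be the expectation, at fixed $(\sigma,r)$, of the time-ordered product of their operators. Then $\mathbb E[r^{-D}W]$ is the corresponding correlator of $\mathcal H$ in the sector $D$, divided by $\Xi$.

### C. Bounds independent of the lattice spacing

By Hölder's inequality for traces and Eq. (3), each such correlator has modulus at most one, even when both spins occur. In particular,

$$\mathbb E|W|^2\le1.\tag{7}$$

Let $G$ be the $S\times S$ matrix of one-particle propagators between any two times, at fixed $(\sigma,r)$. We use $\|\cdot\|$ for the Hilbert-Schmidt norm. Then $\mathbb E\|G\|^2$ is the imaginary-time correlator of $P=\sum_{\mathbf k\in S}a_{-\mathbf k\downarrow}a_{\mathbf k\uparrow}$ with its adjoint. This correlator is convex in the time difference, and $[P,P^\dagger]\le K$. Thus

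$$\mathbb E\|G\|^2\le\langle P^\dagger P\rangle+K\le K\left(\langle nN/2\rangle+1\right).$$

Appendix A shows that $\langle N^2\rangle\le CV^2$, so

$$K^{-2}\,\mathbb E\|G\|^2\le C\left(\langle n\rangle^{1/2}+V^{-1}\right).\tag{8}$$

This is the only way in which the condensate fraction enters the proof.

Let $c_\alpha$ run over the $2K$ operators $a_{\mathbf k\uparrow},a^\dagger_{\mathbf k\uparrow}$ with $\mathbf k\in S$. Appendix A also shows that, for all $D$,

$$\Big|\sum_\alpha\mathrm{Tr}\,\Pi_De^{-\beta\mathcal H}c_\alpha^\dagger[\mathcal H,c_\alpha]\Big|\le CK\,\Xi.\tag{9}$$

Both $\mathbb E\,\ell(0,\tau)$ and $\mathbb E|\ell(0,\tau)|^2$ are positive sums of exponentials in $\tau$, hence convex, and both equal one at $\tau=0$. The first has initial slope at least $-C$, by Eq. (9). The second is at most $4$ at $\tau=\beta$. Therefore

$$\mathbb E|\ell(0,\tau)-1|^2\le C\tau.\tag{10}$$

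### D. The large-volume limit

Consider a sequence of lattices with $L\to\infty$ and $\langle n\rangle\to0$. We restrict times to rational multiples of $\beta$. By Eq. (7), the joint law of $r$ and all lines converges along a subsequence. We denote the limiting average by $\mathbb E_\infty$. The limiting law is invariant under time translations and satisfies Eqs. (6) and (10).

For a real polynomial $A$ in lines contained in $[0,\beta/2]$, let $A^\vartheta$ be its image under the reflection $\ell_\pm(s,t)\to\ell_\pm(-t,-s)$.

**Lemma 1.** (i) In the limit $|\ell_\pm|\le1$ almost surely, and $\mathbb E[r^{-D}W]$ converges to the $\mathbb E_\infty$ average of $r^{-D}$ times the product of the lines.

(ii) For every $D$, the form $(A,A')\mapsto\mathbb E_\infty[r^{-D}AA'^\vartheta]$ is positive semidefinite. So is the kernel $(s,s')\mapsto\mathbb E_\infty[r^{-D}AA^\vartheta\ell(-s',s)]$ for $0\le s,s'\le\beta/4$.

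*Proof.* By Wick's theorem, $W$ is the product of its lines plus terms containing a cycle $K^{-q}\,\mathrm{Tr}(G_1\cdots G_q)$ with $q\ge2$. A cycle is bounded by $\prod_i\|G_i\|/K$, which tends to zero in probability by Eq. (8). This holds for any ordering of endpoints of different lines at equal times. Equation (7) supplies uniform integrability, so the averages converge. Applied to $q$ copies of one line, it also gives $\mathbb E_\infty|\ell_\pm|^{2q}\le1$ for every $q$. This proves (i).

For (ii), let $X$ be the evolution over $[0,\beta/2]$ with the operators of $A$ inserted in time order. Its adjoint is the evolution over $[-\beta/2,0]$ with $A^\vartheta$ inserted. By (i), the first form is the limit of $\mathrm{Tr}(\Pi_DXX'^\dagger)/\Xi$. If $X_\alpha(s)$ also contains $c_\alpha$ at time $s$, the kernel is the limit of $\sum_\alpha\mathrm{Tr}[\Pi_DX_\alpha(s)X_\alpha(s')^\dagger]/(K\Xi)$. Both are Gram forms. ∎

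## IV. Results and analysis

### A. Main result

**Theorem.** *Fix $T>0$, $1/a$, and a bounded interval for $\mu$. There is a $\delta_0>0$ with the following property. Along any sequence of lattices with $\delta x\le\delta_0$ and $L\to\infty$,*

$$\langle n\rangle\to0\quad\Longrightarrow\quad\langle1-e^{-2\beta\Delta_F}\rangle\to0.\tag{11}$$

No relation between $\delta x$ and $L$ is required. A diagonal sequence therefore gives the same implication for the iterated limit $\lim_{L\to\infty}\limsup_{\delta x\to0}$.

By Eq. (4), we must show that $r=1$ almost surely in every limiting law of Sec. III D. We first show that $r=\pm1$. We then show that, when $r=1$, the line of length $\beta/2$ is constant in time and positive. Reflection positivity then excludes $r=-1$.

### B. Reality of the lines

**Lemma 2.** In the limit all lines of length $0<\tau<\beta$ are real, and $r=\pm1$ almost surely.

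*Proof.* We treat $\ell_+$. The proof for $\ell_-$ is the same with $a\leftrightarrow a^\dagger$. Define

$$\mathcal A_{ii'}(Y)=K^{-1}\sum_{\mathbf k\in S}a_{\mathbf ki}Ya^\dagger_{\mathbf ki'},\qquad\mathcal A_z=\mathcal A_{\uparrow\uparrow}-\mathcal A_{\downarrow\downarrow},$$

$$\Psi(\tau)=\Xi^{-1}\mathrm{Tr}\left[\Pi_0e^{-(\beta-\tau)\mathcal H}\mathcal A_z\big(\mathcal A_z(e^{-\tau\mathcal H})\big)\right],$$

$$\Phi_D(\tau)=\Xi^{-1}\mathrm{Tr}\left[\Pi_D\,\mathcal A_{\downarrow\uparrow}(e^{-(\beta-\tau)\mathcal H})\,\mathcal A_{\uparrow\downarrow}(e^{-\tau\mathcal H})\right].$$

By Hölder's inequality, these analytic functions are uniformly bounded on the strip $0<\mathrm{Re}\,\tau<\beta$. For real $\tau$, Wick's theorem and Eq. (8) give

$$\Psi(\tau)=-4\,\mathbb E\,[\mathrm{Im}\,\ell_+(0,\tau)]^2+o(1).\tag{12}$$

For real $\tau$, $\Phi_D$ contains one propagator of each spin with crossed momentum indices. It tends to zero by the Cauchy-Schwarz inequality and Eq. (8). By Vitali's theorem, it then tends to zero throughout the strip. On the line $\mathrm{Re}\,\tau=\beta/2$ this says that

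$$\Xi^{-1}\|\mathcal A_{\uparrow\downarrow}(e^{-\tau\mathcal H})\Pi_D\|^2\to0,\tag{13}$$

and the same holds with the spins interchanged.

The operator $T^z=\mathcal A_z(e^{-\tau\mathcal H})$ is the $z$ component of a spin vector $\mathbf T$, whose transverse components are built from $\mathcal A_{\uparrow\downarrow}$ and $\mathcal A_{\downarrow\uparrow}$. Let $\Pi_{Jm}$ project on half-integer total spin $J$ with projection $m$. By the Wigner-Eckart theorem, $\rho(m)=\|T^z\Pi_{Jm}\|^2$ is an affine function of $m^2$. The sum $\rho_{\rm tot}$ of the three Cartesian components is independent of $m$ and equals three times the mean of $\rho$ over $m$.

If $J=1/2$, or if $\rho$ is nondecreasing in $m^2$, then $\rho(1/2)\le\rho_{\rm tot}/3$. Otherwise $J\ge3/2$, and $\rho(J)\ge0$ implies

$$\rho(m)\ge\rho(1/2)\,\frac{J^2-m^2}{J^2-1/4}.$$

The last factor has mean $4J/[3(2J+1)]\ge1/2$. In both cases $\rho(1/2)\le2\rho_{\rm tot}/3$. Summing over $J$,

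$$\|T^z\Pi_{\pm1}\|^2\le2\left(\|T^x\Pi_{\pm1}\|^2+\|T^y\Pi_{\pm1}\|^2\right).\tag{14}$$

Now move the outer $\mathcal A_z$ in $\Psi$ onto the factor $\Pi_0e^{-(\beta-\tau)\mathcal H}$. On the line $\mathrm{Re}\,\tau=\beta/2$, the Cauchy-Schwarz inequality gives

$$|\Psi|\le\Xi^{-1/2}\left(\|T^z\Pi_1\|+\|T^z\Pi_{-1}\|\right).$$

This tends to zero by Eqs. (13) and (14). Vitali's theorem extends the convergence to real $\tau$, and Eq. (12) shows that the limiting lines are real.

Equation (6) now gives $(\mathrm{Im}\,r)\,\ell(0,\tau)=0$. By Eq. (10), $\ell(0,\tau)\to1$ in probability as $\tau\to0$. Hence $r$ is real. ∎

We write $\mathbb E_\pm$ for the unnormalized restriction of $\mathbb E_\infty$ to $r=\pm1$. Lemma 1(ii) with $D=0$ and $D=1$ applies to $\mathbb E_++\mathbb E_-$ and $\mathbb E_+-\mathbb E_-$. It therefore also applies to $\mathbb E_+$.

### C. Stationarity of the line of length $\beta/2$

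On the event $r=1$, Eq. (6) shows that $\ell$ depends only on the unordered pair of its endpoints on the time circle. Define

$$w(t)=\ell(t,t+\beta/2),\qquad w=w(0).$$

A related correlator serves as an order parameter for strong-to-weak symmetry breaking [17].

**Lemma 3.** For small $c$,

$$\mathbb E_+[\ell(\pm c,\beta/2)-\ell(0,\beta/2)]^2\le Cc^{9/4}.\tag{15}$$

The proof is given in Appendix B. Reflection positivity makes the mean-square increment essentially subadditive in $c$. Locality of $H$ makes its slope at $c=0$ vanish in the limit.

We pass from $w(0)$ to $w(c)$ by moving one endpoint at a time. Each move starts or ends with antipodal endpoints, so Eq. (15) and translation invariance apply to both. Thus $w(c)-w(0)$ has $L^2$ norm at most $Cc^{9/8}$. Dividing $[0,t]$ into $q$ equal steps bounds the norm of $w(t)-w(0)$ by $Cq(t/q)^{9/8}$. Letting $q\to\infty$,

$$w(t)=w\quad\text{almost surely on }r=1.\tag{16}$$

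This is an imaginary-time analog of the absence of time crystals [18], obtained here without a Lieb-Robinson bound.

### D. Positivity and completion of the proof

Let $I$ be the indicator of $w\le0$. Since $w$ is bounded, Lemma 1(ii) extends by polynomial approximation to $A=I$. On $r=1$ we have $I^\vartheta=I$, so the kernel

$$h(s,s')=\mathbb E_+[I\,\ell(-s',s)]$$

is positive semidefinite. By Eq. (16) and translation invariance, it is a function $h(s+s')$ of the sum alone.

The diagonal value $h(\beta/2)$ is nonnegative. By Eq. (16) it equals $\mathbb E_+[Iw]\le0$, so it vanishes. The inequality $h(\tau)^2\le h(0)h(2\tau)$ then gives $h(\beta/2^q)=0$ for all $q\ge1$. Equation (10) shows that $h(\tau)\to\mathbb E_+I$ as $\tau\to0$. Hence

$$\mathbb E_+I=0.\tag{17}$$

The two positive semidefinite forms associated with $\mathbb E_+\pm\mathbb E_-$ therefore have values on $(I,I)$ that add to zero. So $I$ is a null vector of both. Pairing it with the constant function gives $\mathbb E_-I=0$, which means that $w>0$ almost surely on $r=-1$.

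On $r=-1$, however, Eq. (6) shows that a translation by $\beta/2$ sends $w$ to $-w$. The law is translation invariant, so also $w<0$ almost surely on this event. The event $r=-1$ thus has probability zero.

Every subsequence has a further subsequence along which $\mathbb E\,r\to1$. Equation (4) proves the theorem. ∎

### E. The pairing temperature

By definition, the condensate fraction vanishes in the thermodynamic limit for $T>T_c$. The theorem then says that, for every $\epsilon>0$, the particle numbers with $\Delta_F>\epsilon$ have vanishing total probability. In particular, if $\Delta_F$ has a thermodynamic limit at the equilibrium density, that limit is zero.

Let $T^*$ be the highest temperature at which the zero-range gas retains a free energy-staggering gap in the thermodynamic limit. We obtain

$$T^*\le T_c.\tag{18}$$

With the value of $T_c$ from Ref. [4], this reads $T^*\le0.16(1)\,T_F$, in place of $T^*\approx0.2\,T_F$. The free energy staggering seen between these temperatures is a finite-size effect.

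The energy-staggering gap is $\Delta_E=\partial(\beta\Delta_F)/\partial\beta$. Suppose that $\Delta_F$ has a thermodynamic limit at fixed density at two temperatures above $T_c$. Then the average of $\Delta_E$ over $\beta$ between them also tends to zero.

## V. Conclusion and outlook

We proved that the free energy-staggering gap of the attractive Fermi gas vanishes in the thermodynamic limit throughout the normal phase. The proof is uniform in the lattice spacing and covers the strongly correlated region just above $T_c$ at unitarity. The pseudogap regime defined by this observable therefore has zero width.

The result has the following limits:

- It concerns typical particle numbers and does not exclude rare exceptional values of $N$.
- It gives no rate of convergence, and no new numerical value for $T_c$ or the zero-temperature gap.
- It does not cover the superfluid phase, where the right-hand side of Eq. (8) is not small.
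- It does not exclude a suppressed spin susceptibility or a spectral pseudogap above $T_c$.

Future searches for a pseudogap in the infinite system should use the spin susceptibility or the spectral function. It would be interesting to make the theorem quantitative and to extend it below $T_c$.

## Appendix A: Density, contact and first moment

We adapt Goto's stability argument (Proposition 2.1 of Ref. [11]) to a modified dispersion. Define the contact operator $\hat C=\delta x^3g^2\sum_{\mathbf x}n_{\mathbf x\uparrow}n_{\mathbf x\downarrow}$ and

$$H'=H-\hat C-\sum_{\mathbf k,i}(1+k^2)^{1/4}a^\dagger_{\mathbf ki}a_{\mathbf ki}.$$

This Hamiltonian has dispersion $\epsilon'_k=k^2-(1+k^2)^{1/4}$ and coupling $g'=V_0'/\delta x^3$, with $1/|V_0'|\ge1/|V_0|-1$.

For $b\ge2$ let $R=(\epsilon'+b)^{-1}$. When $\pi/\delta x\ge\sqrt b$,

$$\int_B\frac{d^3k}{(2\pi)^3}\left[\frac1{2k^2}-\frac1{2(\epsilon'_k+b)}\right]\ge C^{-1}\sqrt b-C.$$

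The second derivatives of $(\epsilon'_k+b)^{-1}$ are $O\big((1+k^2)^{-2}\big)$. The midpoint rule therefore replaces its integral by the momentum sum with error $O(L^{-2})$, uniformly in $\delta x$. Choosing $b$ large and then $\delta_0$ small, Eq. (1) gives $|g'|R_{\mathbf{xx}}\le2$ for large $L$.

We identify states in the sector $(j,j)$ with matrices on the $j$-particle space of one species. Let $\hat R$ be the multiplicative second quantization of $R$, which is a positive definite matrix of this kind. The anticommutation relations give

$$\sum_{\mathbf k}(\epsilon'_k+b)a^\dagger_{\mathbf k}a_{\mathbf k}\,\hat R=\sum_{\mathbf x}a^\dagger_{\mathbf x}\hat Ra_{\mathbf x},\qquad a_{\mathbf x}\hat Ra^\dagger_{\mathbf x}\le R_{\mathbf{xx}}\hat R.$$

Hence, as matrices,

$$(H'+2jb)\hat R\ge(2-|g'|R_{\mathbf{xx}})\sum_{\mathbf x}a^\dagger_{\mathbf x}\hat Ra_{\mathbf x}\ge0.$$

An attractive on-site model with real hopping has a ground state that is a positive semidefinite matrix [12]. Taking the scalar product with it shows that $H'\ge-bN$ on $D=0$.

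Comparison with free fermions of energy $(1+k^2)^{1/4}-b-\mu-1$ now gives

$$\mathrm{Tr}\,\Pi_0e^{-\beta(\mathcal H-\hat C-N)}\le e^{CV}.$$

Since $\Xi\ge1$, the Peierls-Bogoliubov inequality gives $\langle\hat C\rangle\le CV$. Dropping $\hat C\ge0$ gives $\langle e^{\beta N}\rangle\le e^{CV}$. Thus

$$g^2\langle n_{\mathbf x\uparrow}n_{\mathbf x\downarrow}\rangle\le C,\qquad\langle N^2\rangle\le CV^2.\tag{A1}$$

Write $[O]_D=\Xi^{-1}\mathrm{Tr}\,\Pi_De^{-\beta\mathcal H}O$. In the representation of Sec. III A, the opposite-spin density product is a squared modulus. Together with the Cauchy-Schwarz inequality, this gives for every $D$

$$g^2[n_{\mathbf x\uparrow}n_{\mathbf x\downarrow}]_D\le C,\qquad[N_\downarrow]_D\le\langle N_\uparrow N_\downarrow\rangle^{1/2}\le CV.\tag{A2}$$

Let $f_{\mathbf x}=M^{-1/2}\sum_{\mathbf k\in S}e^{i\mathbf k\cdot\mathbf x}a_{\mathbf k\uparrow}$, which has operator norm $\sqrt{K/M}$. A direct calculation gives

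$$\sum_\alpha c_\alpha^\dagger[\mathcal H,c_\alpha]=\sum_{\mathbf k\in S}(k^2-\mu)(1-2n_{\mathbf k\uparrow})+\frac{gK}{M}N_\downarrow-g\sum_{\mathbf x}\left(f^\dagger_{\mathbf x}n_{\mathbf x\downarrow}a_{\mathbf x\uparrow}+\text{h.c.}\right).$$

The first two terms contribute at most $CK$ in modulus, because $g/M=V_0/V$ and $V_0$ is bounded. By the Cauchy-Schwarz inequality, the last contributes at most

$$2\left(K\,[N_\downarrow]_D\;g^2[n_{\mathbf x\uparrow}n_{\mathbf x\downarrow}]_D\right)^{1/2}\le CK.$$

This proves Eq. (9).

## Appendix B: Proof of Lemma 3

*Selecting $r=1$.*—For $0<\eta\le1$, set $\mathcal K=\mathcal H+\eta D^2$. In this appendix, traces run over all sectors and are divided by $\Xi\sum_De^{-\beta\eta D^2}$. Then $\mathrm{Tr}\,e^{-\beta\mathcal K}\le1$. All constants below are independent of $\eta$. Define

$$Q(u,p)=\frac1{K^2}\sum_{\alpha,\alpha'}\mathrm{Tr}\left[c_{\alpha'}c_\alpha^\dagger\,e^{-(\beta/2-u/2-p)\mathcal K}\,c_\alpha\,e^{-u\mathcal K}\,c^\dagger_{\alpha'}\,e^{-(\beta/2-u/2+p)\mathcal K}\right],$$

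$$v(u,p)=Q(0,p+u/2)+Q(0,p-u/2)-2Q(u,p).$$

The function $Q$ is the correlator of two lines, on $[-\beta/2,p-u/2]$ and $[p+u/2,\beta/2]$. Expand it in the sector $D$ between the lines. Each term is a correlator of $\mathcal H$ multiplied by $\exp[-\beta\eta D^2+O(\eta(1+|D|))]$.

We first take the limit of Sec. III D term by term, using dominated convergence, and then let $\eta\to0$. The normalized Gaussian sum of $r^{-D}$ tends to the indicator of $r=1$. Lemma 1 and Eq. (6) give

$$v(u,p)\to\mathbb E_+\left[\ell(p+u/2,\beta/2)-\ell(p-u/2,\beta/2)\right]^2.\tag{B1}$$

This limit is nonnegative by Lemma 2. The remaining estimates are made on a finite lattice.

*Reflection positivity.*—Let

$$X_s=K^{-1}\sum_\alpha c_\alpha^\dagger e^{-(\beta/2-s)\mathcal K}c_\alpha e^{-s\mathcal K}.$$

Then $\mathrm{Tr}X_sX_{s'}^\dagger=Q\big(s+s',(s-s')/2\big)$, and therefore

$$v(c,c/2)+v(c,-c/2)-v(2c,0)=2\|X_c-X_0\|^2\ge0.\tag{B2}$$

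*Dependence on $p$.*—The function

$$\Gamma(\tau)=K^{-1}\sum_\alpha\mathrm{Tr}\left[c_\alpha^\dagger e^{-\tau\mathcal K}c_\alpha e^{-(\beta-\tau)\mathcal K}\right]$$

is convex and symmetric about $\beta/2$. By Eq. (9), $|\Gamma'(0)|\le C$. The additional term from $\eta D^2$ is bounded by the Gaussian average of $\eta(2|D|+1)$. For $Y_\alpha(u)=e^{-u\mathcal K/2}c_\alpha^\dagger e^{-(\beta-u)\mathcal K/2}$ it follows that

$$K^{-1}\sum_\alpha\|Y_\alpha(u)-Y_\alpha(0)\|^2=\Gamma(u)-2\Gamma(u/2)+\Gamma(0)\le Cu.$$

For imaginary $p$, each term of $Q$ is the trace of $Y_\alpha^\dagger Y_{\alpha'}$ against an operator of norm at most one. Hence $|Q(u,p)-Q(0,p)|\le C\sqrt u$ on $\mathrm{Re}\,p=0$.

For $u\le\beta/4$, Hölder's inequality gives $|Q|\le4$ on $|\mathrm{Re}\,p|\le\beta/4$. The three-lines theorem then gives $|Q(u,p)-Q(0,p)|\le Cu^{1/4}$ on $|\mathrm{Re}\,p|\le\beta/8$. By Cauchy's estimate, $|\partial_p^2v(c,p)|\le Cc^{1/4}$ for small $c$ and $|p|\le c/2$. Thus

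$$v(c,c/2)+v(c,-c/2)\le2v(c,0)+Cc^{9/4}.\tag{B3}$$

*Slope at the origin.*—Put $\Omega=e^{-\beta\mathcal K/2}$. Differentiating $Q$ inserts $\tfrac12\big([\mathcal K,c_\alpha]c^\dagger_{\alpha'}-c_\alpha[\mathcal K,c^\dagger_{\alpha'}]\big)$ between two factors $\Omega$. In the second term we relabel $c_\alpha\leftrightarrow c^\dagger_{\alpha'}$ and use $\{c_\alpha^\dagger,c_{\alpha'}\}=\delta_{\alpha\alpha'}$. This gives

$$\partial_uQ(0,0)=\frac1{2K^2}\sum_{\alpha,\alpha'}\mathrm{Tr}\left[c_{\alpha'}c_\alpha^\dagger\,\Omega\,\big\{[\mathcal K,c_\alpha],c^\dagger_{\alpha'}\big\}\,\Omega\right]+\frac{\Gamma'(0)}{2K}.$$

The three parts of $\mathcal K$ contribute to the double sum as follows.

- The kinetic term is diagonal in $\alpha,\alpha'$ and contributes $O(1/K)$.
- The interaction gives terms $gK^{-2}\sum_{\mathbf x}\mathrm{Tr}[f^\dagger_{\mathbf x}f_{\mathbf x}\,\Omega n_{\mathbf x\downarrow}\Omega]$ and the same with $f\leftrightarrow f^\dagger$. Since $\Omega n_{\mathbf x\downarrow}\Omega\ge0$, Eq. (A2) bounds them by $C|g|V/(MK)=O(1/K)$.
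- If $c_\alpha$ changes $D$ by $q_\alpha=\pm1$, then $\{[D^2,c_\alpha],c^\dagger_{\alpha'}\}=\delta_{\alpha\alpha'}(2q_\alpha D+1)-2q_\alpha q_{\alpha'}c_\alpha c^\dagger_{\alpha'}$. The term $\eta D^2$ therefore contributes $O(\eta+1/K)$.

Consequently,

$$\lim_{u\to0}\frac{v(u,0)}u=-2\,\partial_uQ(0,0)=O(\eta+1/K).\tag{B4}$$

*Iteration.*—Equations (B2) and (B3) give

$$\frac{v(2c,0)}{2c}\le\frac{v(c,0)}c+Cc^{5/4}.$$

Iterating over $c/2,c/4,\dots$ and using Eq. (B4), we find

$$v(c,0)\le C(\eta+1/K)\,c+Cc^{9/4}.$$

We insert this in Eq. (B3) and take the limit (B1). The two terms on the left become nonnegative, and their sum is at most $Cc^{9/4}$. This proves Eq. (15). ∎
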